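# A short proof of modified scattering for the three-dimensional Dirac–Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of global existence, sharp decay and modified scattering for small solutions of the massive Dirac equation with Coulomb self-interaction on $\mathbb R^{1+3}$. We recover the theorem of Cho, Kwon, Lee and Yang, including its phase and its weighted Fourier norm, under weaker hypotheses. The proof uses no null structure, normal form, Littlewood–Paley decomposition, multilinear multiplier estimate or wave packets.

## 1. Introduction

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be anticommuting Hermitian $4\times4$ matrices with square $I$, and let $c\in\mathbb R$. We study
$$
\partial_t\psi+i\mathcal H\psi=iV\psi,\qquad \mathcal H=-i\alpha\cdot\nabla+\beta,\qquad V=c\,|x|^{-1}*|\psi|^2,\qquad \psi(0)=\psi_0, \tag{1}
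$$
for $\psi:\mathbb R\times\mathbb R^3\to\mathbb C^4$. This is the Maxwell–Dirac system with zero magnetic field [2].

Write $\hat u(\xi)=\mathcal Fu(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $D=-i\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Since $\mathcal H^2=\langle D\rangle^2$, the operators $\Pi_\theta=\frac12(I+\theta\mathcal H\langle D\rangle^{-1})$, $\theta=\pm$, are complementary orthogonal projections, and $\mathcal H\Pi_\theta=\theta\langle D\rangle\Pi_\theta$. We put $u_\theta=\Pi_\theta u$ and $v(\xi)=\xi/\langle\xi\rangle$.

Fix a bounded real Lipschitz function $\chi$ equal to $1$ on the unit ball. The choice $\chi\equiv1$ is allowed. Define
$$
b(t,\xi)=\frac{c}{(2\pi)^3}\sum_{\theta=\pm}\int\frac{|\hat\psi_\theta(t,\sigma)|^2}{|v(\xi)-\theta v(\sigma)|}\,d\sigma,\qquad
B(t,\xi)=\int_0^t b(s,\xi)\,\frac{\chi(|s|^{-1/100}\xi)}{\langle s\rangle}\,ds .
$$

**Theorem.** *There is $\bar\varepsilon>0$ with the following property. If*
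$$
\varepsilon:=\|\psi_0\|_{H^{60}}+\|\langle x\rangle^2\psi_0\|_{H^2}\le\bar\varepsilon,
$$
*then (1) has a unique solution $\psi\in C(\mathbb R;H^{60})$. It lies in $C(\mathbb R;H^s)$ whenever $\psi_0\in H^s$, and*
$$
\|\psi(t)\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-3/2}, \tag{2}
$$
$$
\|\psi(t)\|_{H^{60}}\lesssim\varepsilon,\qquad \|\langle x\rangle^2e^{it\mathcal H}\psi(t)\|_{H^2}\lesssim\varepsilon\log^2(e+|t|). \tag{3}
$$
*Moreover, there are $\phi^\pm\in H^{60}$ such that, for $\pm t\ge0$,*
$$
\Big\|\langle\xi\rangle^{10}\mathcal F\Big[\psi(t)-\sum_\theta e^{iB(t,\theta D)}\Pi_\theta e^{-it\mathcal H}\phi^\pm\Big]\Big\|_{L^\infty}\lesssim\varepsilon\langle t\rangle^{-1/100}. \tag{4}
$$

### Previous results

Modified scattering for (1) was proved by Cloos [5] and, by a different technique, by Cho, Kwon, Lee and Yang [3]. Theorem 1.1 of [3] gives (2) and (4), with some exponent $\delta_0<1/100$ in (4). It assumes that
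$$
\sum_\theta\Big(\|\psi_{0,\theta}\|_{H^k}+\|\langle x\rangle^2\psi_{0,\theta}\|_{H^2}+\|\langle\xi\rangle^{10}\hat\psi_{0,\theta}\|_{L^\infty}\Big),\qquad k\ge1000,
$$
is small. This quantity dominates $\varepsilon$, so the theorem above contains theirs.

The proof in [3] extends Pusateri's space-time resonance analysis of the boson star equation [15]. The recent two-dimensional result of Lee and Yang [11] also rests on resonance analysis and null structures. The full Maxwell–Dirac system is treated in [8] by vector fields and wave packets, and in [4] by vector fields and resonances.

I know of no proofs for (1) other than [3, 5]. The comparison below is with [3]. For the content of [5] I rely on its description in [3, 11].

*The sign of the phase.* The arXiv version of [3] prints the correction as $e^{-iB}$, with "a real constant" in front of the integral defining $B$. That constant must be read as $-c$, in agreement with (4) and with [11]. The other sign is impossible if $c\ne0$ and $\psi_0\ne0$. Indeed, $b/c\ge\frac12\|\psi_0\|_{L^2}^2$, so $e^{2iB(t,\xi)}$ has no limit as $t\to\infty$, whereas $\|\phi^+\|_{L^2}=\|\psi_0\|_{L^2}\neq0$.

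### What is new

The contribution is the proof. It treats (1) as a linear equation in the potential $V$ and never expands the nonlinearity into trilinear interactions. There are three simplifications.

1. The only bootstrap hypothesis is $\|\psi(t)\|_{L^\infty}\le\langle t\rangle^{-3/2}$.
2. The weighted estimates follow from one commutator identity, (11). This replaces the null structures, sign cases and normal form of [3, §§3, 5].
3. The asymptotic equation, with its explicit phase, follows from one $L^2$ inequality, (16), used twice. Interpolation then gives (4). This replaces the oscillatory integral analysis of [3, §6].

We also prove the linear decay estimate that [3] quotes from [15]. As by-products, $H^{1000}$ becomes $H^{60}$, the Sobolev norm stays bounded, and the weighted norm grows at most like $\log^2 t$. The exponents are not optimized.

### Borrowed ideas

The scheme of slowly growing weighted norms and a bounded Fourier profile is that of [7, 9, 15]. Lorentz boosts were used for Klein–Gordon equations by Klainerman [10]; for their spinorial and gauge-covariant forms see [1, 14]. Replacing position by time multiplied by velocity goes back to Dollard [6].

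For the Schrödinger–Hartree equation, Nguyen and You [12] estimate the remainder using only Lebesgue norms of the density. Section 4 uses the same device. Interpolating convergence in a weak norm against slow growth in a strong one is also known; see for example [13].

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. Implicit constants in Sections 3–5 depend only on $c$ and $\chi$. The map $v=\nabla\langle\xi\rangle$ is a diffeomorphism onto the open unit ball, with Jacobian $\langle\xi\rangle^{-5}$. All derivatives of $v$ and of the symbols of $\Pi_\pm$ are bounded.

We use the Sobolev embeddings $H^2\subset W^{1,6}\subset C^{1/2}$, where the $C^{1/2}$ norm includes the supremum. We also use the textbook product inequalities [16, Ch. 13]
$$
\|uw\|_{H^s}+\|\partial^\mu u\,\partial^\nu w\|_2\lesssim\|u\|_\infty\|w\|_{H^s}+\|u\|_{H^s}\|w\|_\infty,\qquad |\mu|+|\nu|\le s. \tag{5}
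$$

**Local theory.** Let $Y$ be $H^s$ with $s\ge2$, or the space $\{u:\langle x\rangle^2u\in H^2\}$. The group $e^{-it\mathcal H}$ is strongly continuous on $Y$, because the derivatives of its symbol are bounded locally uniformly in $t$.

Put $\rho=|\psi|^2$ and split $\hat V=4\pi c|\eta|^{-2}\hat\rho$ at $|\eta|=1$. Each derivative of the low-frequency part is $O(\|\rho\|_1)$ in $L^\infty$. The high-frequency part is $O(\|\rho\|_{H^s})$ in $H^{s+2}$. By (5), the cubic map $\psi\mapsto V\psi$ is therefore locally Lipschitz on $Y$, and $\|V\psi\|_Y\lesssim\|\psi\|_{H^2}^2\|\psi\|_Y$.

Contraction and Gronwall's inequality give a unique maximal $H^2$ solution. It continues as long as its $H^2$ norm stays bounded, and it is continuous with values in $Y$ if $\psi_0\in Y$. Since $V$ is real, $\|\psi(t)\|_2$ is conserved. For $H^{60}$ data, the equation shows that $\psi$ and $V$ are $C^3$ in $(t,x)$.

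**Lemma 1 (Coulomb potentials).** *Let $R>0$, $\|h\|_1+R^3\|h\|_\infty\le A$ and $U=|x|^{-1}*h$. Then $\|U\|_\infty\lesssim AR^{-1}$ and $\|\nabla U\|_\infty\lesssim AR^{-2}$. If also $R\ge1$ and $\|\nabla h\|_\infty\le A$, then $\|\nabla^2U\|_\infty\lesssim AR^{-3}\log(eR)$.*

*Proof.* For the first two bounds, split the convolution at $|y|=R$. Use $\|h\|_\infty$ inside and $\|h\|_1$ outside.

The distribution $\partial_j\partial_k|y|^{-1}$ is a multiple of $\delta_0$ plus a principal value kernel of degree $-3$ with mean zero on spheres. On $|y|<R^{-3}$, subtract $h(x)$ from $h(x-y)$ and use $\|\nabla h\|_\infty$. On $R^{-3}<|y|<R$ use $\|h\|_\infty$, and on $|y|>R$ use $\|h\|_1$. ∎

**Lemma 2 (interpolation).** *Let $\|G\|_*=\|\langle\xi\rangle^{60}G\|_2+\|G\|_{C^{1/2}}$. Then*
$$
\|\langle\xi\rangle^{10}G\|_\infty\lesssim\|G\|_2^{1/12}\|G\|_*^{11/12}.
$$

*Proof.* Averaging over the ball of radius $r\le1$ about $\xi$ gives
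$$
|G(\xi)|\lesssim r^{-3/2}\langle\xi\rangle^{-40}\|\langle\cdot\rangle^{40}G\|_2+r^{1/2}\|G\|_{C^{1/2}}.
$$
For $r>1$ this is trivial. Optimizing in $r$ gives $\langle\xi\rangle^{10}|G(\xi)|\lesssim\|\langle\cdot\rangle^{40}G\|_2^{1/4}\|G\|_*^{3/4}$. By Hölder's inequality, $\|\langle\cdot\rangle^{40}G\|_2\le\|G\|_2^{1/3}\|G\|_*^{2/3}$. ∎

The next lemma is a variant of Pusateri's decay estimate [15].

**Lemma 3 (linear decay).** *For $t\ge1$,*
$$
\|e^{\pm it\langle D\rangle}u\|_\infty\lesssim t^{-3/2}\|\langle\xi\rangle^5\hat u\|_\infty+t^{-31/20}\big(\|\hat u\|_{H^2}+\|u\|_{H^{60}}\big).
$$

*Proof.* By complex conjugation it suffices to treat the minus sign. Let $N=t^{1/25}$ and $a(\xi)=\zeta(\xi/N)\hat u(\xi)$, where $\zeta\in C_c^\infty(\{|\xi|<2\})$ equals $1$ on the unit ball. Then $\|\hat u-a\|_1\lesssim N^{-58}\|u\|_{H^{60}}\le t^{-2}\|u\|_{H^{60}}$ and $\|a\|_{H^2}\lesssim\|\hat u\|_{H^2}$. It remains to bound $\int e^{i\Phi}a\,d\xi$, where $\Phi=x\cdot\xi-t\langle\xi\rangle$ and $x$ is fixed.

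Put $\nabla'=t^{-1/2}\nabla_\xi$ and $z=\nabla'\Phi=t^{-1/2}(x-tv(\xi))$. Then $e^{i\Phi}=\langle z\rangle^{-2}(1-iz\cdot\nabla')e^{i\Phi}$. Integrating by parts twice replaces $a$ by $L^2a$, where
$$
L=p_0+ip\cdot\nabla',\qquad p=z\langle z\rangle^{-2},\qquad p_0=\langle z\rangle^{-2}+i\nabla'\cdot p .
$$
Since $|\nabla'z|\lesssim1$ and $|\nabla'\nabla'z|\lesssim t^{-1/2}$, we have
$$
|p|\le\langle z\rangle^{-1},\qquad |p_0|+|\nabla'p|\lesssim\langle z\rangle^{-2},\qquad|\nabla'p_0|\lesssim\langle z\rangle^{-3}+t^{-1/2}\langle z\rangle^{-2}.
$$
Hence
$$
|L^2a|\lesssim\langle z\rangle^{-4}|a|+t^{-1/2}\langle z\rangle^{-3}(|a|+|\nabla a|)+t^{-1}\langle z\rangle^{-2}|\nabla^2a|.
$$
The map $\xi\mapsto z$ is injective and $d\xi=t^{-3/2}\langle\xi\rangle^5dz$. So the first term has integral $\lesssim t^{-3/2}\|\langle\xi\rangle^5\hat u\|_\infty$. For the same reason, $\int_{|\xi|<2N}\langle z\rangle^{-r}d\xi\lesssim N^5t^{-3/2}$ for $r>3$. By Hölder's inequality, the other two terms contribute at most a constant times
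$$
t^{-1/2}(N^5t^{-3/2})^{5/6}\|a\|_{W^{1,6}}+t^{-1}(N^5t^{-3/2})^{1/2}\|a\|_{H^2}\lesssim N^5t^{-7/4}\|\hat u\|_{H^2}.
$$
Finally, $N^5t^{-7/4}=t^{-31/20}$. ∎

## 3. Energy estimates

In Sections 3 and 4 we assume that $\varepsilon\le1$ and that the solution exists on $[0,T]$ and satisfies
$$
\|\psi(t)\|_\infty\le\langle t\rangle^{-3/2},\qquad 0\le t\le T. \tag{6}
$$
All times lie in $[0,T]$, and no constant depends on $T$. We write
$$
\lambda=\log(e+t),\qquad f=e^{it\mathcal H}\psi,\qquad P=\partial_t-iV+i\mathcal H ,
$$
so that $P\psi=0$.

### 3.1. A weighted energy inequality

Let $q=1+\max(|x|-t,0)$, and note that $t+|x|\lesssim\langle t\rangle q$. Let $m\in\{0,1,2\}$. If $q^mu\in C_tL^2$ and $q^mPu\in L^1_tL^2$, then
$$
\|(q^mu)(t)\|_2\le\|(q^mu)(0)\|_2+\int_0^t\|q^mPu\|_2\,ds. \tag{7}
$$
Indeed, $w=q^mu$ satisfies
$$
(\partial_t+i\mathcal H)w=iVw+q^mPu+mq^{-1}(\partial_tq+\alpha\cdot\nabla q)w .
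$$
The right side lies in $L^1_tL^2$, so $e^{it\mathcal H}w$ is absolutely continuous in $L^2$. The potential $V$ is real, and the Hermitian matrix $\partial_tq+\alpha\cdot\nabla q=-\mathbf 1_{|x|>t}(I-\alpha\cdot x/|x|)$ is nonpositive. Thus $\frac d{dt}\|w\|_2^2\le2\|w\|_2\|q^mPu\|_2$, which gives (7).

### 3.2. The Sobolev norm and the electric field

By (6) and Lemma 1 with $h=\rho$ and $R=\langle t\rangle$,
$$
\|\nabla V\|_\infty\lesssim\langle t\rangle^{-2}. \tag{8}
$$
Since $|\widehat{\nabla V}|\lesssim|\eta|^{-1}|\hat\rho|$, we also have $\|\nabla V\|_{H^{59}}\lesssim\|\rho\|_1+\|\rho\|_{H^{60}}\lesssim\|\psi\|_{H^{60}}$. For $|\gamma|\le60$ we have $P\partial^\gamma\psi=i[\partial^\gamma,V]\psi$. Applying (5) to $\nabla V$ and $\psi$ gives
$$
\|P\partial^\gamma\psi\|_2\lesssim\|\nabla V\|_\infty\|\psi\|_{H^{59}}+\|\nabla V\|_{H^{59}}\|\psi\|_\infty\lesssim\langle t\rangle^{-3/2}\|\psi\|_{H^{60}}.
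$$
By (7) with $m=0$ and Gronwall's inequality,
$$
\|\psi(t)\|_{H^{60}}\lesssim\varepsilon. \tag{9}
$$

In particular, $\rho$ and the currents $J_k=\psi^\dagger\alpha_k\psi$ have uniformly bounded spatial gradients. Also $|J_k|\le\rho$, and (1) gives $\partial_t\rho=-\operatorname{div}J$. The last part of Lemma 1, applied to $\rho$ and $J_k$, yields
$$
\|\nabla^2V\|_\infty+\|\partial_t\nabla V\|_\infty\lesssim\lambda\langle t\rangle^{-3}. \tag{10}
$$

### 3.3. Covariant boosts

Define
$$
Z_j=x_j(\partial_t-iV)+t\partial_j-\tfrac12\alpha_j,\qquad M_j=i\,(t\,\partial_jV-x_j\,\alpha\cdot\nabla V).
$$
Direct computation gives
$$
\begin{aligned}
{}[P,x_j(\partial_t-iV)]&=\alpha_j(\partial_t-iV)-ix_j\,\alpha\cdot\nabla V,\\
[P,t\partial_j]&=\partial_j+it\,\partial_jV,\\
[P,\alpha_j]&=2\partial_j-2i\alpha_j\mathcal H .
\end{aligned}
$$
Combining these, we obtain the key identity
$$
PZ_j=(Z_j+\alpha_j)P+M_j . \tag{11}
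$$
Applying it twice gives
$$
PZ_j\psi=M_j\psi,\qquad PZ_kZ_j\psi=M_kZ_j\psi+M_jZ_k\psi+Q_{kj}\psi,
$$
where $Q_{kj}$ is the matrix function $x_k\partial_tM_j+t\partial_kM_j+\frac12(\alpha_kM_j+M_j\alpha_k)$. No cancellation is needed in these coefficients. From (8), (10) and $t+|x|\lesssim\langle t\rangle q$,
$$
|M_j|\lesssim q\langle t\rangle^{-1},\qquad|Q_{kj}|\lesssim q^2\lambda\langle t\rangle^{-1}.
$$

To eliminate time derivatives, write $Z_j=K_j+x_jP$ with $K_j=t\partial_j-ix_j\mathcal H-\frac12\alpha_j$. Then
$$
Z_j\psi=K_j\psi,\qquad Z_kZ_j\psi=K_kK_j\psi+x_kM_j\psi. \tag{12}
$$
By the local theory, $\langle x\rangle^2\psi\in C_tH^2$. So (12) shows that $q^2\psi$, $qZ_j\psi$ and $Z_kZ_j\psi$ lie in $C_tL^2$ and have norm $O(\varepsilon)$ at $t=0$. We apply (7) to these three functions in turn, each time inserting the preceding bounds:
$$
\|q^2\psi\|_2\lesssim\varepsilon,\qquad\|qZ_j\psi\|_2\lesssim\varepsilon\lambda,\qquad\|Z_kZ_j\psi\|_2\lesssim\varepsilon\lambda^2 .
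$$
Since $|x_kM_j|\lesssim q^2$, (12) now gives $\|K_j\psi\|_2+\|K_kK_j\psi\|_2\lesssim\varepsilon\lambda^2$.

### 3.4. From boosts to weights

Identity (11) with $V=0$ shows that $K_j$ maps free solutions to free solutions. That is, $K_je^{-it\mathcal H}=e^{-it\mathcal H}K_j^0$, where
$$
K_j^0=-ix_j\mathcal H-\tfrac12\alpha_j=-i\mathcal Hx_j+\tfrac12\alpha_j .
$$
Hence $\|K_j^0f\|_2+\|K_k^0K_j^0f\|_2\lesssim\varepsilon\lambda^2$. Because $\mathcal H:H^{s+1}\to H^s$ is an isometry,
$$
\|x_ju\|_{H^{s+1}}\le\|K_j^0u\|_{H^s}+\|u\|_{H^s}.
$$
With $s=0$, this shows that all $x_kf$ and $x_kK_j^0f$ are $O(\varepsilon\lambda^2)$ in $H^1$. Therefore so is $K_j^0x_kf=x_kK_j^0f-\alpha_kx_jf$. Taking $s=1$ and $u=x_kf$, we conclude that
$$
\|\langle x\rangle^2f\|_{H^2}\lesssim\varepsilon\lambda^2. \tag{13}
$$
Together with (9), Sobolev embedding and Lemma 2, this gives
$$
\|\hat f_\theta\|_{H^2}+\|\hat f_\theta\|_*+\|\langle\xi\rangle^{10}\hat f_\theta\|_\infty\lesssim\varepsilon\lambda^2. \tag{14}
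$$

## 4. The asymptotic equation

We now replace the position $x$ by $t\mathbf v$, where $\mathbf v=\sum_\theta\theta v(D)\Pi_\theta$ is the velocity operator. For a bounded continuous function $F$ on $\mathbb R^3$, this means
$$
F(t\mathbf v)=\sum_\theta F(\theta tv(D))\Pi_\theta .
$$

### 4.1. The classical density

Fix $t>0$. Define a density $n$, vanishing for $|x|\ge t$, and its potential $W$ by
$$
n(tv(\sigma))=(2\pi t)^{-3}\langle\sigma\rangle^5\sum_\theta|\hat\psi_\theta(t,\theta\sigma)|^2,\qquad W=c\,|x|^{-1}*n.
$$
A change of variables and Plancherel's theorem give
$$
\int Fn\,dx=\frac1{(2\pi)^3}\sum_\theta\int F(\theta tv(\sigma))|\hat\psi_\theta(t,\sigma)|^2d\sigma=\int\psi^\dagger F(t\mathbf v)\psi\,dx. \tag{15}
$$
The same change of variables shows that $b(t,\xi)=tW(tv(\xi))$.

We have $\|n\|_1=\|\psi\|_2^2\le1$. Since $|\hat\psi_\theta|=|\hat f_\theta|$, (14) gives $\|n\|_\infty\lesssim\lambda^4t^{-3}$. Lemma 1 with $R=t$ therefore yields $|b|+|\nabla_\xi b|\lesssim\lambda^4$. Consequently
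$$
\|\nabla_\xi B(t)\|_\infty\lesssim\lambda^4\int_0^t\frac{1+s^{-1/100}}{\langle s\rangle}\,ds\lesssim\lambda^5 .
$$

### 4.2. Replacing position by velocity

**Lemma 4.** *For $t\ge1$, we have $\|V\psi-W(t\mathbf v)\psi\|_2\lesssim\varepsilon\lambda^2t^{-8/7}$.*

*Proof.* We first show that, for every $\eta\in\mathbb R^3$,
$$
\|(e^{i\eta\cdot x}-e^{it\eta\cdot\mathbf v})\psi\|_2\lesssim\varepsilon\lambda^2\big(|\eta|+t|\eta|^2\big). \tag{16}
$$
The Fourier transform of $(e^{i\eta\cdot x}-e^{it\eta\cdot\mathbf v})\psi_\theta$ is
$$
e^{-i\theta t\langle\xi-\eta\rangle}\hat f_\theta(\xi-\eta)-e^{-i\theta t(\langle\xi\rangle-\eta\cdot v(\xi))}\hat f_\theta(\xi).
$$
By Taylor's formula, the two phases differ by $O(t|\eta|^2)$. Also $\|\hat f_\theta(\cdot-\eta)-\hat f_\theta\|_2\le|\eta|\,\|\nabla\hat f_\theta\|_2$. Thus (16) follows from (14).

The functions $\hat\rho$ and $\hat n$ lie in $L^2\cap L^\infty$, so they are integrable against $|\eta|^{-2}$. Fourier inversion gives
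$$
V\psi-W(t\mathbf v)\psi=\frac c{2\pi^2}\int E(\eta)\,\frac{d\eta}{|\eta|^2},\qquad E(\eta)=\hat\rho(\eta)e^{i\eta\cdot x}\psi-\hat n(\eta)e^{it\eta\cdot\mathbf v}\psi .
$$
By (15),
$$
\hat\rho(\eta)-\hat n(\eta)=\int\psi^\dagger(e^{-i\eta\cdot x}-e^{-it\eta\cdot\mathbf v})\psi\,dx.
$$
So (16) controls the difference of the scalar factors in $E$ as well as the difference of the vector factors. Since $|\hat\rho|$, $|\hat n|$ and $\|\psi\|_2$ are at most $1$, we obtain the first of the bounds
$$
\|E(\eta)\|_2\lesssim\varepsilon\lambda^2\big(|\eta|+t|\eta|^2\big),\qquad\|E(\eta)\|_2\le\varepsilon\big(|\hat\rho(\eta)|+|\hat n(\eta)|\big).
$$
The second is the triangle inequality.

Use the first bound for $|\eta|\le r$. For $|\eta|>r$, use the second bound and the Cauchy–Schwarz inequality. Here $\||\eta|^{-2}\|_{L^2(|\eta|>r)}\lesssim r^{-1/2}$, and the $L^1$ and $L^\infty$ bounds on $\rho$ and $n$ give $\|\rho\|_2+\|n\|_2\lesssim\lambda^2t^{-3/2}$. Therefore
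$$
\|V\psi-W(t\mathbf v)\psi\|_2\lesssim\varepsilon\lambda^2\big(r^2+tr^3+t^{-3/2}r^{-1/2}\big).
$$
Take $r=t^{-5/7}$. ∎

### 4.3. Convergence of the corrected profile

Let $g_\theta(t,\xi)=e^{-iB(t,\theta\xi)}\hat f_\theta(t,\xi)$. By (14) and the bound on $\nabla_\xi B$,
$$
\|g_\theta(t)\|_*\lesssim\varepsilon\lambda^7. \tag{17}
$$

Now let $t\ge1$. We have $\partial_tf=ie^{it\mathcal H}V\psi$. On the range of $\Pi_\theta$, the operator $W(t\mathbf v)$ is the Fourier multiplier $t^{-1}b(t,\theta\xi)$. Lemma 4 thus gives
$$
\|\partial_t\hat f_\theta-it^{-1}b(t,\theta\xi)\hat f_\theta\|_2\lesssim\varepsilon\lambda^2t^{-8/7}.
$$
Moreover,
$$
|t^{-1}b-\partial_tB|\lesssim\lambda^4\big(t^{-3}+t^{-1}\mathbf 1_{|\xi|>t^{1/100}}\big)\lesssim\lambda^4t^{-8/5}\langle\xi\rangle^{60}.
$$
With (9), these two estimates imply $\|\partial_tg_\theta\|_2\lesssim\varepsilon\lambda^2t^{-8/7}$.

For $t\le t'\le2t$, it follows that $\|g_\theta(t')-g_\theta(t)\|_2\lesssim\varepsilon\lambda^2t^{-1/7}$. By Lemma 2 and (17),
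$$
\|\langle\xi\rangle^{10}(g_\theta(t')-g_\theta(t))\|_\infty\lesssim\varepsilon\lambda^7t^{-1/84}\lesssim\varepsilon t^{-1/100}.
$$
Sum this over the intervals $[2^jt,2^{j+1}t]$, and use (14) for times at most $1$. The result is
$$
\|\langle\xi\rangle^{10}(g_\theta(t')-g_\theta(t))\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/100},\qquad0\le t\le t'\le T. \tag{18}
$$
Since $|g_\theta|=|\hat f_\theta|$, comparison with time $0$ removes the logarithm from the last bound in (14):
$$
\|\langle\xi\rangle^{10}\hat f_\theta(t)\|_\infty\lesssim\varepsilon. \tag{19}
$$

## 5. Proof of the theorem

**Global existence and decay.** Assume (6). For $t\ge1$, apply Lemma 3 to $\psi_\theta=e^{-i\theta t\langle D\rangle}f_\theta$. By (9), (14) and (19),
$$
\|\psi(t)\|_\infty\lesssim\varepsilon t^{-3/2}+\varepsilon\lambda^2t^{-31/20}\lesssim\varepsilon t^{-3/2}.
$$
For $t\le1$, use (9) and Sobolev embedding. Thus (6) implies $\|\psi(t)\|_\infty\le C_0\varepsilon\langle t\rangle^{-3/2}$ on $[0,T]$, with $C_0$ independent of $T$ and $\varepsilon$.

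Choose $\bar\varepsilon\le1$ so small that $C_0\bar\varepsilon\le\frac12$ and that $\varepsilon\le\bar\varepsilon$ forces $\|\psi_0\|_\infty\le\frac12$. By continuity, (6) then holds on the whole forward interval of existence. By (9) and the local theory, this interval is $[0,\infty)$. This proves (2) for $t\ge0$, and (3) is (9) and (13). Uniqueness and persistence of regularity were shown in Section 2.

**Modified scattering.** By (18), $g_\theta(t)$ converges to a limit $g_\theta^\infty$ in the norm $\|\langle\xi\rangle^{10}\cdot\|_\infty$, with error $O(\varepsilon\langle t\rangle^{-1/100})$. Define $\phi^+$ by $\mathcal F\phi^+=g_+^\infty+g_-^\infty$. Then $\phi^+\in H^{60}$ by (9) and Fatou's lemma. The vector $g_\theta^\infty(\xi)$ lies in the range of the symbol of $\Pi_\theta$, so $\mathcal F(\Pi_\theta\phi^+)=g_\theta^\infty$. The Fourier transform in (4) therefore equals
$$
\sum_\theta e^{iB(t,\theta\xi)-i\theta t\langle\xi\rangle}\big(g_\theta(t,\xi)-g_\theta^\infty(\xi)\big),
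$$
and (4) follows for $t\ge0$.

**Negative times.** The function $\psi(-t)$ solves (1) with $(\alpha,\beta,c)$ replaced by $(-\alpha,-\beta,-c)$, and these satisfy the same assumptions. This replacement exchanges $\Pi_+$ and $\Pi_-$. With the cutoff $\chi(-\xi)$, the phase of the reversed solution is $B(-t,-\xi)$. The result for positive times therefore gives (2)–(4) for $t\le0$. ∎
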